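\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\par\vspace{4mm}}

\begin{document}

\begin{center}
{\large\bf
Conformally symmetric circle packings.\\
A short proof by acute triangles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\section{Introduction}

A hexagonal circle packing can be regarded as a discrete conformal map. This point of view goes back to Thurston and is supported by the convergence theorem of Rodin and Sullivan \cite{RS}. Few such packings are known in closed form, the classical ones being the Doyle spirals \cite{BDS}. Bobenko and Hoffmann \cite{BH} included these in the three-parameter family of {\em conformally symmetric} packings. Their main result\footnote{Theorem 3.4 of \cite{BH}. We use the numbering of the arXiv version.} describes the family through the cross-ratios of He and Schramm \cite{HS}: up to a factor $i$, they are the tangents of three arithmetic progressions with a common difference.

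The proof in \cite{BH} continues a solution of a nonlinear equation from one cell of the lattice to the neighboring cells. One has to check that a product of six M\"obius transformations is the identity, and the tangent formulas are verified afterwards. The passage between packings and solutions needs more: a multi-ratio criterion, a matrix derivation of the He--Schramm equation with a sign fixed by connectedness, and a surjectivity computation. The closest later work is \cite[Section 5]{BH2}, on patterns of intersecting circles. There the analogous equation is linear in suitable cross-ratios, and a recursion from three initial values shows that its solutions are arithmetic progressions. B\"ucking \cite{Bu} carried the ideas of \cite{BH} over to triangulations.

In this note the classification is derived from one observation. Each cross-ratio equals $i\tan\theta$, where $\theta$ is the intersection angle of two circles, and in a symmetric flower these angles are the angles of an acute triangle. The only equation left is that their sum is $\pi$, and it is solved by subtracting it at adjacent vertices. No continuation, monodromy computation or recursion is needed for this. The main result of \cite{BH} is Theorem \ref{t.main} below, and its proof of a few lines is independent of section \ref{s.Geometry}. The rest of the note proves its geometric meaning from the definitions: the characterizations of symmetric flowers, the existence and uniqueness of the packings, and the description of the entire ones. Here elementary plane geometry replaces the multi-ratio, the matrices and the surjectivity computations.

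Several ingredients are borrowed. Both normalizations in Fig.~\ref{f.two} come from \cite{BH}, where the addition theorem for the tangent also appears, as the last step. The lattice coordinates are those of \cite{BH2}. The subtraction is the usual way of solving Pexider's functional equation. The gluing of flowers is the standard developing argument (compare \cite{KMT}), and the description of Doyle spirals by commuting similarities is well known \cite{BDS,Bu}. No result of these papers is used without proof.

\section{Geometry of symmetric flowers}\label{s.Geometry}

We represent an oriented circle by the closed disc that it bounds on the Riemann sphere. Two discs {\em touch} if they have exactly one common point. A {\em flower} consists of a center disc $D$ and six petals $P_k$, $k$ mod $6$, such that $P_k$ touches $D$ at a point $z_k$ and touches $P_{k+1}$ at a point $w_k$. The points $z_1,\ldots,z_6$ are required to be distinct and in positive cyclic order on $\partial D$. Petals that are not consecutive may overlap. The {\em cross-ratios} of the flower are the M\"obius invariants
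\begin{equation}\label{e.s}
s_k=\frac{(z_k-z_{k-1})(w_{k-1}-w_k)}{(z_{k-1}-w_{k-1})(w_k-z_k)}.
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.6,baseline=(current bounding box.center)]
\draw (0,0.7)--(0,-2.2) (1,0.7)--(1,-2.2);
\draw (0.5,0) circle (0.5);
\draw (0.5,-1.5) circle (0.5);
\draw[dashed] (0.5,-0.75) circle (0.9014);
\draw[gray] (1,0)--(0,0)--(1,-1.5)--(0,-1.5);
\node at (0.3,-0.15) {\small $\theta_k$};
\node[above left] at (0,0) {$z_{k-1}$};
\node[above right] at (1,0) {$w_{k-1}$};
\node[below left] at (0,-1.5) {$z_{k+1}$};
\node[below right] at (1,-1.5) {$w_k$};
\node at (-0.75,-0.75) {$D$};
\node at (1.75,-0.75) {$P_k$};
\end{tikzpicture}
\hspace{0.8cm}
\begin{tikzpicture}[scale=2.3,baseline=(current bounding box.center)]
\fill[gray!25] (-10:1)--(0.342,0.3657)--(0.342,-0.5448)--cycle;
\draw (0,0) circle (1);
\foreach \r in {0,180}{
\begin{scope}[rotate=\r]
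\draw[dashed] (110:1)--(-10:1)--(-110:1)--cycle;
\draw (110:0.78986) circle (0.21014);
\draw (70:0.69459) circle (0.30541);
\draw (-10:0.51555) circle (0.48445);
\end{scope}}
\foreach \a/\k in {110/1,70/2,-10/3,-70/4,-110/5,170/6}
 {\node at (\a:1.12) {$z_{\k}$};}
\node at (0.25,0.24) {\small $w_2$};
\node at (0.25,-0.41) {\small $w_3$};
\end{tikzpicture}
\end{center}
\caption{Four discs with $z_k=\infty$, and a star flower. The s-circles are dashed.}
\label{f.two}
\end{figure}

\begin{lemma}\label{l.rectangle}
\begin{itemize}
\item[(a)] The points $z_{k-1},w_{k-1},w_k,z_{k+1}$ lie on a circle $S_k$, called an {\em s-circle}, which contains neither $z_k$ nor $w_{k+1}$. It meets $\partial D$ at an angle $\theta_k\in(0,\pi/2)$, and
$$
s_k=i\tan\theta_k .
$$
\item[(b)] The number $s_k$ determines the quadruple $(D,P_k,P_{k-1},P_{k+1})$ up to a unique M\"obius transformation. Together with the first three discs it determines the fourth. The quadruple $(P_k,D,P_{k+1},P_{k-1})$ has the same cross-ratio.
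\end{itemize}
\end{lemma}
\begin{proof}
Send $z_k,z_{k-1},w_{k-1}$ to $\infty,0,1$. Then $D$ and $P_k$ are the half-planes ${\rm Re}\,z\le0$ and ${\rm Re}\,z\ge1$, and $P_{k-1}$ is the disc with diameter $[0,1]$. The petal $P_{k+1}$ is its translate by $-it$, where $t>0$ because of the cyclic order, and (\ref{e.s}) gives $s_k=it$. This proves (b), since the half-turn $z\mapsto1-it-z$ exchanges the two quadruples.

The four points in (a) are the vertices $0,1,1-it,-it$ of a rectangle. Its circumcircle $S_k$ misses $z_k=\infty$ and meets $\partial P_{k+1}$ only at $z_{k+1}$ and $w_k$, so it misses $w_{k+1}$. The normals to $S_k$ and $\partial D$ at $0$ have the directions $1-it$ and $1$. Hence $\tan\theta_k=t$.
\end{proof}

By (b), a flower is determined up to a M\"obius transformation by its cross-ratios.

The model of a symmetric flower is a six-pointed star. Take distinct points $z_1,\ldots,z_6$ in clockwise order on the unit circle, with $z_{k+3}=-z_k$. Let $L_k$ be the line through $z_{k-1}$ and $z_{k+1}$. The lines $L_k$ and $L_{k+1}$ cross at a point $w_k$ inside the circle. Let $P_k$ be the circumscribed disc of the triangle $T_k=z_kw_{k-1}w_k$, and let $D$ be the closed exterior of the unit circle. We call this configuration a {\em star flower}.

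\begin{lemma}\label{l.star}
A star flower is a flower, and its s-circles are the lines $L_k$. Its angles satisfy
\begin{equation}\label{e.angles}
\theta_{k+3}=\theta_k,\qquad \theta_1+\theta_2+\theta_3=\pi,
\end{equation}
and every solution of (\ref{e.angles}) with all $\theta_k\in(0,\pi/2)$ occurs.
\end{lemma}
\begin{proof}
The tip $T_k$ is cut from the triangle $z_{k-2}z_kz_{k+2}$ by the line $L_k$, which is parallel to the base $L_{k+3}$. It is therefore the image of this triangle under a homothety with center $z_k$ and ratio in $(0,1)$. Hence $P_k$ touches $D$ at $z_k$. The two large triangles differ by $z\mapsto-z$, so a homothety with negative ratio takes $T_k$ to $T_{k+1}$. It takes each side to the parallel one, so it preserves $L_k$ and $L_{k+1}$, and its center is $w_k$. Hence $P_k$ touches $P_{k+1}$ at $w_k$. Thus we have a flower, and $S_k=L_k$.

The arc $z_{k-1}z_kz_{k+1}$ is shorter than $\pi$, so the acute angle $\theta_k$ between its chord and the circle is half its length. This gives $\theta_{k+3}=\theta_k$ and $\theta_1+\theta_3+\theta_5=\pi$, that is, (\ref{e.angles}). To obtain prescribed angles, give the arc $z_{k+1}z_{k+2}$ the length $\pi-2\theta_k$.
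\end{proof}

\begin{theorem}\label{t.flower}
For a flower $F$ the following are equivalent:
\begin{itemize}
\item[(i)] a M\"obius involution preserves $D$ and takes each $P_k$ to $P_{k+3}$,
\item[(ii)] the six s-circles have a common point,
\item[(iii)] $s_{k+3}=s_k$ for all $k$,
\item[(iv)] $F$ is a M\"obius image of a star flower.
\end{itemize}
\end{theorem}
\begin{proof}
A star flower satisfies (i)--(iii), with the involution $z\mapsto-z$ and its fixed point $\infty$ as the common point.

(ii)$\Rightarrow$(iv). By Lemma \ref{l.rectangle}(a) the common point is not a touching point. Send it to $\infty$, so that the $S_k$ become lines. Since $z_k\notin S_k$, the circle $\partial D$ is not a line. In (\ref{e.s}) the points $z_{k-1},w_{k-1},w_k$ are collinear and $s_k$ is imaginary. Hence $z_k-z_{k-1}$ is perpendicular to $w_k-z_k$, that is, to the line $S_{k+1}=z_kz_{k+2}$. By Thales' theorem $z_{k-1}$ and $z_{k+2}$ are opposite points of $\partial D$. Since $w_k$ is the crossing point of $S_k$ and $S_{k+1}$, and $\partial P_k$ passes through $z_k,w_{k-1},w_k$, the flower is similar to a star flower.

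(iii)$\Rightarrow$(i). Shifting the labels by $3$ does not change the cross-ratios, so the shift is realized by a M\"obius transformation. Its square fixes all the $z_k$ and is the identity.

(i)$\Rightarrow$(iv). A M\"obius involution of a disc is conjugate to a half-turn. We may therefore assume that $D$ is the exterior of the unit circle and that the involution is $z\mapsto-z$. Let $F^*$ be the star flower with the same points $z_k$. The petals $P_k$ and $P_k^*$ touch $D$ at the same point, so one contains the other. If $P_k^*\subsetneq P_k$, then $w_k^*$ is interior to $P_k$. It then lies in $P_{k+1}^*$ but not in $P_{k+1}$, which forces $P_{k+1}\subsetneq P_{k+1}^*$. The same holds with $F$ and $F^*$ exchanged. A strict inclusion would thus be reversed after three steps, although both flowers are invariant under $z\mapsto-z$. Hence $F=F^*$.
\end{proof}

\begin{definition}{\rm\cite{BH}}
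A flower with these properties is {\em conformally symmetric}. A hexagonal packing is {\em conformally symmetric} if all its flowers are.
\end{definition}

\section{Explicit description of conformally symmetric packings}\label{s.Analytic}

Write the triangular lattice as
$$
HL=\{(l,m,n)\in{\mathbb Z}^3:\ l+m+n=1\},
$$
two vertices being adjacent if they differ by a permutation of $(1,-1,0)$. Let $\Omega$ be a nonempty convex union of closed elementary triangles, and let $V$ be the set of its vertices. The case treated in \cite{BH} is $V=HL$. We allow smaller sets because most of the packings do not extend to the whole lattice.

A {\em packing over $\Omega$} assigns a disc $D_v$ to each vertex in $V$ or adjacent to $V$. For every $v\in V$, the discs at its six neighbors, in positive order, must be the petals of a flower with center $D_v$. By Lemma \ref{l.rectangle}(b) the cross-ratios form a function $s$ on the edges with an endpoint in $V$.\footnote{In \cite{BH} the same values are written on the dual edges, which form a honeycomb.}

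The system solved in \cite{BH} consists of the He--Schramm equation and the symmetry constraint,
\begin{equation}\label{e.system}
s_k+s_{k+2}+s_{k+4}+s_ks_{k+1}s_{k+2}=0,\qquad s_{k+3}=s_k,
\end{equation}
imposed on the six edges at each vertex of $V$. The constraint says that $s$ is constant along each lattice line. Denote by $a_l$, $b_m$, $c_n$ its values on the lines where the first, second or third coordinate equals $l$, $m$ or $n$, respectively. Then (\ref{e.system}) is the same as
\begin{equation}\label{e.abc}
a_l+b_m+c_n+a_lb_mc_n=0,\qquad (l,m,n)\in V.
\end{equation}
Cross-ratios of flowers are imaginary, but we admit all complex values other than $\pm1$.\footnote{These two values must be excluded: $a_l\equiv1$, $b_m\equiv-1$ solves (\ref{e.abc}) with arbitrary $c_n$.} To cover the poles of the tangent we also admit $\infty$, reading (\ref{e.abc}) with denominators cleared.

\begin{theorem}[Bobenko--Hoffmann]\label{t.main}
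The solutions of (\ref{e.system}) are exactly
\begin{equation}\label{e.solution}
a_l=i\tan(\alpha+l\Delta),\quad b_m=i\tan(\beta+m\Delta),\quad c_n=i\tan(\gamma+n\Delta),
\end{equation}
where $\alpha,\beta,\gamma\in{\mathbb C}/\pi{\mathbb Z}$ are arbitrary and $\Delta=-\alpha-\beta-\gamma$. The imaginary solutions correspond to real $\alpha,\beta,\gamma$.
\end{theorem}
\begin{proof}
The map $\varphi\mapsto i\tan\varphi=(e^{2i\varphi}-1)/(e^{2i\varphi}+1)$ is a bijection from ${\mathbb C}/\pi{\mathbb Z}$ onto the admitted values, and takes ${\mathbb R}/\pi{\mathbb Z}$ onto $i{\mathbb R}\cup\{\infty\}$. Let $\alpha_l,\beta_m,\gamma_n$ be the preimages of $a_l,b_m,c_n$. When the three cosines are cleared, the left side of (\ref{e.abc}) becomes $i\sin(\alpha_l+\beta_m+\gamma_n)$. So (\ref{e.abc}) is equivalent to
\begin{equation}\label{e.linear}
\alpha_l+\beta_m+\gamma_n=0\quad\mbox{in }{\mathbb C}/\pi{\mathbb Z},\qquad (l,m,n)\in V.
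\end{equation}
Subtracting (\ref{e.linear}) at the ends $(l+1,m,n)$ and $(l,m+1,n)$ of an edge gives
$$
\alpha_{l+1}-\alpha_l=\beta_{m+1}-\beta_m,
$$
and likewise for the other two directions. Thus the three sequences have the same increment across any elementary triangle of $\Omega$. This increment can be read off from each edge of the triangle, so it has one value $\Delta$ throughout $\Omega$. Hence $\alpha_l=\alpha+l\Delta$, $\beta_m=\beta+m\Delta$, $\gamma_n=\gamma+n\Delta$. Since $l+m+n=1$, such sequences satisfy (\ref{e.linear}) if and only if $\alpha+\beta+\gamma+\Delta=0$.
\end{proof}

For a packing, the auxiliary variables of this proof are the intersection angles of Lemma \ref{l.rectangle}. This gives the geometric form of the theorem, including the exact range of the parameters.

\begin{theorem}\label{t.packings}
The conformally symmetric packings over $\Omega$, up to M\"obius transformations, are in bijection with the real triples $(\alpha,\beta,\gamma)$ such that, with $\Delta=\pi-\alpha-\beta-\gamma$,
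\begin{equation}\label{e.range}
\alpha+l\Delta,\ \ \beta+m\Delta,\ \ \gamma+n\Delta\ \in\ (0,\pi/2)
\qquad\mbox{for all }(l,m,n)\in V.
\end{equation}
These numbers are the angles of the flower at $(l,m,n)$, and the cross-ratios are given by (\ref{e.solution}).
\end{theorem}
\begin{proof}
By Theorem \ref{t.flower} and (\ref{e.angles}), the angles of a conformally symmetric packing are constant along lattice lines and satisfy $\alpha_l+\beta_m+\gamma_n=\pi$. The subtraction above, now carried out in ${\mathbb R}$, shows that they have the form (\ref{e.range}) for a unique triple. By Lemma \ref{l.rectangle}(b), the angles and the three discs of one elementary triangle determine all the other discs in turn. So the triple determines the packing up to a M\"obius transformation.

Conversely, assume (\ref{e.range}). Lemma \ref{l.star} provides for each $v\in V$ a star flower $F_v$ with the required angles. Label its discs by $v$ and the neighbors of $v$. For adjacent $u,v\in V$ the two flowers have four labels in common. By Lemma \ref{l.rectangle}(b), a unique M\"obius transformation $g_{uv}$ takes these four discs of $F_v$ to those of $F_u$. For an elementary triangle $uvw$ of $\Omega$, the product $g_{uv}g_{vw}g_{wu}$ preserves three mutually touching discs. It fixes their three touching points and is the identity. Since $\Omega$ is simply connected, multiplying along paths from a base vertex defines transformations $g_v$ with $g_v=g_ug_{uv}$.

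The flowers $g_vF_v$ at adjacent vertices now agree on their common labels. Every label therefore receives a single disc. Indeed, for a label $x\in V$, each flower containing it agrees with the flower at $x$. A label $x\notin V$ has, by convexity, at most two neighbors in $V$, and these are adjacent. So the flowers $g_vF_v$ form the required packing.
\end{proof}

\section{Entire packings and Doyle spirals}\label{s.Doyle}

A packing is {\em entire} if $V=HL$. A {\em Doyle spiral} is an entire packing by bounded discs whose radii have the form $Rx^ly^m$ with $R,x,y>0$. The regular packing is the case $x=y=1$. We finish by recovering Proposition 4.1 and Corollary 4.3 of \cite{BH}.

\begin{corollary}
An entire packing is conformally symmetric if and only if it is a M\"obius image of a Doyle spiral. These packings correspond to $\Delta=0$ in Theorem \ref{t.packings}, that is, to the ordered triples of angles of acute triangles.
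\end{corollary}
\begin{proof}
For $V=HL$ the progressions (\ref{e.range}) are bounded only if $\Delta=0$. The cross-ratios are then invariant under lattice translations. By uniqueness, each translation $e$ is realized by exactly one M\"obius transformation $M_e$ with $M_e(D_v)=D_{v+e}$ for all $v$, and these transformations commute.

Let $e,f$ be two edge vectors that generate the translations. Opposite petals of a flower are distinct, so neither $M_e^2$ nor $M_f^2$ is the identity. Now $M_f$ permutes the one or two fixed points of $M_e$. It cannot interchange two points, since it would then be an involution. So $M_e$ and $M_f$ have a common fixed point, which we send to $\infty$. If it belonged to one disc it would belong to all of them, which is impossible already in one flower. Thus the discs are bounded and the transformations are similarities. Each multiplies all radii by a constant, and the packing is a Doyle spiral.

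Conversely, in a Doyle spiral the six triangles of Euclidean centers around a vertex have two shapes, and each angle of each shape occurs once at that vertex. These angles add up to $2\pi$, so they are the angular lengths of the arcs $z_kz_{k+1}$, and the radii determine each flower up to a rigid motion. Hence all flowers are similar, with their labels, and parallel edges carry equal cross-ratios. This gives condition (iii) of Theorem \ref{t.flower}.
\end{proof}

\end{document}
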